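Claude

*Autonomous unpublished manuscript*

*Finding the optimal β appears difficult.*
N. Dobbs and N. Mihalache

# Hölder exponents of entropy in the real quadratic family

## 1. Introduction

Let $h(a)$ be the topological entropy of the map $Q_a(x)=1-ax^2$ of $[-1,1]$, where $0\le a\le 2$. (For $a>0$ this is $x^2+c$ with $c=-a$, in a different coordinate.) The function $h$ is continuous and non-decreasing [MT]. It vanishes up to the Feigenbaum point $a_F=1.4011\ldots$ and then climbs to $\log 2$, which it reaches only at $a=2$. We prove:

**Theorem A.** *The entropy is Hölder continuous with exponent $0.52$ on every compact subinterval of $(a_F,2)$.*

This settles a conjecture of Dobbs and Mihalache [DM, §1.4, Conjecture 1], who predicted that a single exponent greater than $1/2$ serves all these subintervals. Neither endpoint can be included. The pointwise exponent of $h$ is $1/2$ at $a=2$, and at $a_F$ it is
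$$\gamma=\frac{\log 2}{\log\delta}=0.4498\ldots,$$
where $\delta=4.6692\ldots$ is the Feigenbaum constant.

The estimate behind Theorem A is uniform along the period doubling cascade (see §4). It therefore gives the best exponent for the whole family.

**Theorem B.** *There is a constant $C$ such that $|h(a)-h(a')|\le C|a-a'|^{\gamma}$ for all $a,a'\in[0,2]$. The exponent $\gamma$ cannot be increased.*

We also find the best exponent near each interior parameter. For $a\in(a_F,2)$, let $k\ge0$ be the integer with $\frac12\log2\le 2^kh(a)<\log 2$. The critical orbit of $Q_a$ spans a cycle of $2^k$ intervals, called the bands. Let $\chi(a)$ be the supremum of the Lyapunov exponents of the periodic orbits contained in the bands.

**Theorem C.** *Suppose that $h$ is not locally constant at $a\in(a_F,2)$. Then the supremum of those $\beta$ for which $h$ is $\beta$-Hölder on some neighborhood of $a$ equals $h(a)/\chi(a)$.*

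**Corollary.** *The supremum $\beta_*$ of the exponents for which Theorem A holds is the infimum of $h(a)/\chi(a)$ over the parameters in Theorem C. Moreover, $0.52\le\beta_*<0.64$.*

We do not determine the numerical value of $\beta_*$.

Hölder continuity of entropy goes back to Guckenheimer [G2], who treated unimodal families with entropy bounded away from zero. Dobbs and Mihalache [DM] extended it to the whole quadratic family, with an exponent that depends on a bound from renormalization theory. They also gave a formula for the pointwise exponent at almost every parameter. Tiozzo [Ti] found the local exponent when the external angle is used as the variable. Pointwise formulas do not give Theorems A–C, which require control of all pairs of nearby parameters.

Our proof works in the phase space first and passes to the parameter afterwards. A unimodal map with entropy $\log s>0$ is semiconjugate to the tent map of slope $s$. If the derivatives of its iterates grow more slowly than $s^{n/\beta}$, then the semiconjugacy is $\beta$-Hölder. Transversality in the tent family carries this exponent to the parameter without loss. It remains to show that, at every level of the doubling cascade, derivatives grow at a rate definitely below $s^2$. This follows from explicit a priori bounds, whose constants can be checked by hand.

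Section 2 collects the facts we use about tent maps and renormalization. The passage from the phase space to the parameter is made in §3. The a priori bounds and Theorem A are proved in §4. Theorems B and C and the Corollary are derived in §5.

## 2. Background

### 2.1. Notation and terminology

A *unimodal map* will mean an even $C^2$ map $f:[-1,1]\to[-1,1]$ with $f(0)=1$ which is strictly decreasing on $[0,1]$. Put
$$x_n=f^n(0),\qquad r=-x_2,\qquad q=x_3=f(r).$$
The interval $[-r,1]$ is the *core* of $f$, and $s=s(f)=\exp h_{\rm top}(f)\in[1,2]$ is its *slope*. We write $\|f\|$ for the supremum norm, and $\|f\|_2=\max(\|f\|,\|f'\|,\|f''\|)$. The length of an interval $I$ is $|I|$.

### 2.2. Tent models

Let $T_s(z)=1-s|z|$ and $z_n=T_s^n(0)$.

**Semiconjugacy Theorem** [P], [MT]. *If $f$ is unimodal with slope $s>1$, there is an odd, continuous, non-decreasing function $\pi=\pi_f$ on $[-1,1]$ such that $\pi(1)=1$ and $\pi\circ f=T_s\circ\pi$.*

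Oddness comes from the evenness of $f$. Since $\pi(x_n)=z_n$, the point $x_n$ has the sign of $z_n$ whenever $z_n\ne0$. The first points of the tent orbit are
$$z_2=1-s,\qquad z_3=1+s-s^2,\qquad\text{and}\qquad z_4=(s-1)(s^2-1)>0\ \text{ if } z_3\ge0. \tag{2.1}$$

**Lemma 2.1.** *Let $\|f\|_2\le L$ and $s>1$. Then $r\ge L^{-2}$ and $1-q\ge L^{-3}$. If also $1.41\le s\le s_1<2$, then $q+r\ge c(L,s_1)>0$, and in particular $r<1$.*

*Proof.* We have $r>0$ because $z_2<0$. If $q>0$, then $f(q)>0$ by (2.1), so
$$r\le f(q)-f(1)\le L(1-q).$$
If $q\le0$, the inequality $r\le L(1-q)$ is trivial. Since $1-q\le Lr^2$, the first two bounds follow.

Choose $J$ with $1.41^{J-1}(2-s_1)>2$. Suppose $x_2,\dots,x_J$ are all negative. Then $z_{j+1}=1+sz_j$ for $2\le j\le J$, and
$$z_{J+1}-z_J=s^{J-2}(z_3-z_2)=s^{J-1}(2-s)>2,$$
which is impossible. So one of these points is non-negative. As $|x_{j+1}-x_j|\le L^{j-2}(q+r)$, we get $r\le JL^J(q+r)$. ∎

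### 2.3. Doubling renormalization

Suppose $1<s<\sqrt2$. Then $0<z_4<s-1<z_3$, and hence
$$0<f(q)<r<q. \tag{2.2}$$
Therefore
$$Rf(x)=-\frac1r f^2(rx)$$
is a unimodal map. It is a rescaled restriction of $f^2$, and $\pi(rx)/(s-1)$ semiconjugates it to $T_{s^2}$. Thus $s(Rf)=s^2$.

It follows that $R^kQ_a$ is defined whenever $0<2^kh(a)<\log2$, and that its slope is $\exp(2^kh(a))$. It is a polynomial depending analytically on $a$. For the $k$ chosen in §1, the bands are the iterates of its core, taken in the original coordinate.

The remaining results of this section are used only in §5.

**Conjugacy Lemma** [G1], [MS, Ch. II]. *Let $f=R^kQ_a$ have slope $s>1$. If $0$ is not periodic under $T_s$, then $\pi_f$ is a homeomorphism.*

Here is the reason. Some iterate of a nontrivial fiber of $\pi$ would be an interval whose images all miss $0$. There are no wandering intervals, so $f$ would have a periodic attractor, possibly one-sided. By Singer's theorem applied to $Q_a$, an interval joining $0$ to a point $p$ of this cycle would be attracted to the cycle. Only countably many tent orbits converge to a given cycle, so $\pi$ would be constant on that interval. Then $0=\pi(p)$ would be periodic.

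**Universality Theorem** [La], [EW], [Ly]. *In a suitable Banach space of even functions holomorphic near $[-1,1]$, the operator $R$ has a fixed point $f_*$ near which it is analytic. This point is hyperbolic, with a single unstable eigenvalue $\delta$. For all large $m$, the curve $a\mapsto R^mQ_a$ crosses its local stable manifold transversally at $a_F$. The band-merging parameters $a_k$, defined by $h(a_k)=2^{-k}\log2$, satisfy $a_k-a_F\asymp\delta^{-k}$.*

**Lemma 2.2.** *There is $L$ such that for all $k$ and all $a\in(a_F,a_k)$,*
$$\|R^kQ_a\|_2\le L,\qquad \|\partial_aR^kQ_a\|\le L\delta^k .$$

*Proof.* Choose an equivalent norm $\|\cdot\|_*$ on the Banach space with $\|DR(f_*)\|_*=\delta$. Near $f_*$ we then have $\|DR(f)\|_*\le\delta(1+C\|f-f_*\|_*)$. Fix a large $m$. We claim that for suitable $A$ and $\epsilon$,
$$\|\partial_aR^jQ_a\|_*\le A\delta^j\qquad\text{whenever } j\ge m,\quad |a-a_F|\le\epsilon\delta^{-j}.$$
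Suppose this holds for $m\le i<j$. The orbit of $Q_{a_F}$ converges to $f_*$ exponentially, so
$$\sum_{m\le i<j}\|R^iQ_a-f_*\|_*\le C'+A\epsilon .$$
The chain rule now bounds the $j$-th derivative in the claim by $A_0\delta^j e^{C(C'+A\epsilon)}$, with $A_0$ fixed. The induction closes if we take $A$ large and then $A\epsilon$ small. This choice also keeps the maps near $f_*$.

Since $a_k-a_F=O(\delta^{-k})$, the claim covers all but a bounded number of the $k$ renormalizations. Each remaining step preserves bounds of the required form, because its rescaling factor $r$ is bounded below by Lemma 2.1. ∎

## 3. Variation of the slope

### 3.1. Regularity of the semiconjugacy

**Lemma 3.1.** *Let $f$ be unimodal with $\|f\|_2\le L$ and slope $s\ge1.41$. Suppose that for some $\beta>0$ and some positive $n$ divisible by $3$,*
$$\|Df^n\|\le s^{n/\beta}. \tag{3.1}$$
*Then $|\pi(x)-\pi(y)|\le H|x-y|^\beta$ on $[-1,1]$, where $H$ depends only on $L$, $n$ and $\beta$.*

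*Proof.* For a nondegenerate closed interval $I$, put
$$m(I)=|\pi(I)|,\qquad \Phi(I)=m(I)/|I|^\beta .$$
We have $m(fI)=s\,m(I)$ if $0\notin I$, and $m(fI)\ge \frac s2\,m(I)$ in any case.

Let $\eta=\frac12L^{-2n-2}$. Suppose $|I|\le\eta$ and $m(I)>0$. The intervals $f^jI$ with $j\le n$ are shorter than $r$. If one of them contains $0$, the next two contain $1$ and $-r$ respectively, so they miss $0$. Thus at most $n/3$ of the intervals $I,\dots,f^{n-1}I$ contain $0$, and
$$m(f^nI)\ge(s^3/2)^{n/3}m(I)\ge1.4\,m(I). \tag{3.2}$$

If none of them contains $0$, then $m(f^nI)=s^nm(I)$, while $|f^nI|^\beta\le s^n|I|^\beta$ by (3.1). If one of them contains $0$, then $|f^nI|\le L^{2n}|I|^2\le|I|$, since $f'(0)=0$. In both cases $\Phi(f^nI)\ge\Phi(I)$.

Replace $I$ by $f^nI$ and repeat. Since $m\le2$, (3.2) shows that after finitely many steps we reach an interval longer than $\eta$. On such an interval $\Phi\le2\eta^{-\beta}$. So we may take $H=2\eta^{-\beta}$. ∎

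### 3.2. Comparison of slopes

The series in the next proof is a form of the familiar transversality series for tent maps (compare [BM]). We use it to compare an orbit with a pseudo-orbit that has the same itinerary.

**Lemma 3.2.** *Let $f$ and $g$ be unimodal maps with slopes $s\ge\sigma\ge1.41$. If $\pi_f$ is $\beta$-Hölder with constant $H$, then*
$$s-\sigma\le50\,H\,\|f-g\|^\beta .$$

*Proof.* In this proof let
$$x_n=g^n(0),\qquad z_n=\pi_g(x_n)=T_\sigma^n(0),\qquad y_n=\pi_f(x_n).$$
Put $\varepsilon_n=1$ if $x_n\ge0$ and $\varepsilon_n=-1$ otherwise. Then $|z_n|=\varepsilon_nz_n$ and $|y_n|=\varepsilon_ny_n$. Hence
$$z_{n+1}=1-\sigma\varepsilon_nz_n,\qquad y_{n+1}=1-s\varepsilon_ny_n+e_n,$$
where $e_n=\pi_f(gx_n)-\pi_f(fx_n)$. Note that $|e_n|\le H\|f-g\|^\beta$.

The differences $d_n=y_n-z_n$ are bounded, $d_1=0$, and
$$d_{n+1}=-\varepsilon_n\bigl(sd_n+(s-\sigma)z_n\bigr)+e_n .$$
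Define $\theta_1=1$ and $\theta_{n+1}=-\varepsilon_n\theta_n$. Multiply the last equation by $\theta_{n+1}s^{-n}$ and sum over $n\ge1$. The terms containing $d_n$ telescope, leaving
$$(s-\sigma)\,\Sigma=-\sum_{n\ge1}\theta_{n+1}e_ns^{-n},\qquad\text{where}\quad \Sigma=\sum_{n\ge1}\theta_nz_ns^{-n}. \tag{3.3}$$

We now bound $\Sigma$ from below. Put $t=1/s$, and recall that $|z_n|\le1$. If $\sigma\ge1.6$, then $t\le5/8$ and
$$s\Sigma\ge1+(\sigma-1)t-\frac{t^2}{1-t}\ge1+\Bigl(\frac35-\frac53\Bigr)t\ge\frac13 .$$
If $1.41\le\sigma\le1.6$, then $t<0.71$, and (2.1) gives $0<z_3<0.43$ and $z_4>0$. Therefore
$$s\Sigma\ge1+(\sigma-1)t-z_3t^2+z_4t^3-\frac{t^4}{1-t}\ge1-\frac{0.71^4}{0.29}>0.1 .$$
In both cases $\Sigma\ge1/20$. The right side of (3.3) is at most $H\|f-g\|^\beta/0.41$, and the lemma follows. ∎

## 4. Geometry of the doubling cascade

We prove Theorem A in the following form, in which the constant does not depend on the level $k$.

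**Theorem A (uniform form).** *For every $L$ and every $s_1<2$ there is $C$ with the following property. If $f=R^kQ_a$ and $g=R^kQ_{a'}$ have slopes in $[1.41,s_1]$ and $\|f\|_2,\|g\|_2\le L$, then*
$$|s(f)-s(g)|\le C\,\|f-g\|^{0.52}.$$

### 4.1. A priori bound on nonlinearity

Studying $R$ through the diffeomorphic part of a map, with the help of the Schwarzian derivative, is a classical method (see [E] and [MS, Ch. VI]). We need a version with explicit constants.

Let $\mathcal E$ be the class of unimodal maps $f(x)=\phi(x^2)$ for which $\phi\in C^3[0,1]$, $\phi'<0$, and the *nonlinearity* $N=-\phi''/\phi'$ satisfies
$$N\ge0,\qquad N'\ge-N^2/2 .$$
The second condition says that $\phi$ has non-positive Schwarzian derivative. The first says that $|\phi'|$ is non-increasing, that is, $\phi$ is convex. So for $f\in\mathcal E$,
$$f(x)\le1-(1+r)x^2 . \tag{4.1}$$
If $1<s<\sqrt2$, then (2.2) and (4.1) give $r<1-(1+r)r^2$, and hence
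$$r<0.55 . \tag{4.2}$$

In the next two lemmas, $\phi_1$, $N_1$ and $r_1$ refer to $Rf$.

**Lemma 4.1.** *Let $f\in\mathcal E$, with $N\le1/2$ and $1<s<\sqrt2$. Then $q\ge1/2$, $Rf\in\mathcal E$, and*
$$N_1(t)\le\min\Bigl\{\frac{1-q}{q},\ \frac b{1-bt}\Bigr\},\qquad\text{where}\quad b=\frac{1-q}{0.92}.$$

*Proof.* The assumption $N\le1/2$ gives
$$|\phi'(u)|\ge|\phi'(0)|\,(1-u/2). \tag{4.3}$$
Integrating over $[0,1]$, we get $|\phi'(0)|\le\frac43(1+r)$. If $r\le1/2$, it follows that $1-q\le2r^2\le r$. Together with (2.2), this shows that in all cases
$$q\ge\max(r,1-r)\ge1/2 .$$

By convexity, $|\phi'(r^2)|\ge(q+r)/(1-r^2)\ge1/(1-r^2)$. So for $0\le u\le r^2$,
$$2\phi(u)|\phi'(u)|\ge\frac{2\max(r,1-r)}{1-r^2}\ge\frac43 . \tag{4.4}$$

We have $\phi_1(t)=-\phi(v)/r$, where $u=r^2t$ and $v=\phi(u)^2$. This is a composition of diffeomorphisms with non-positive Schwarzian derivative, so it has the same property. Differentiation gives
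$$r^{-2}N_1(t)=\frac{|\phi'(u)|}{\phi(u)}+N(u)-2\phi(u)|\phi'(u)|\,N(v).$$
Since $N(v)\le1/2$ and $\phi(u)\le1$, the subtracted term is at most the first term. Thus $N_1\ge0$ and $Rf\in\mathcal E$.

Next, $v\ge q^2>r^2\ge u$ and $N'\ge-N/4$. Hence $N(v)\ge e^{-1/4}N(u)\ge\frac34N(u)$. By (4.4), the subtracted term is at least $N(u)$, and so
$$N_1(t)\le r^2\,\frac{|\phi'(u)|}{\phi(u)} . \tag{4.5}$$

On $[0,r^2]$ we have $|\phi'|/\phi\ge\phi|\phi'|\ge2/3>N$, so $|\phi'|/\phi$ is increasing there. Therefore
$$N_1\le r^2|\phi'(r^2)|/q\le(1-q)/q .$$

Finally, integrate (4.3) over $[0,r^2]$ and use (4.2):
$$1-q\ge r^2|\phi'(0)|\,(1-r^2/4)\ge0.92\,r^2|\phi'(0)| .$$
Thus $r^2|\phi'(u)|\le b$ and $\phi(u)\ge1-bt$. Now (4.5) gives the second bound. ∎

**Lemma 4.2.** *Under the assumptions of Lemma 4.1:*

*(a) if $r_1\le0.55$, then $q>2/3$;*

*(b) if $r_1\le0.65$, then $q>5/8$.*

*Proof.* Let $(r_0,q_0)$ be $(0.55,\,2/3)$ or $(0.65,\,5/8)$. Suppose, to the contrary, that $r_1\le r_0$ and $q\le q_0$.

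Write the mean values of $|\phi'|/(1+r)$ over $[0,\frac12]$ and $[\frac12,1]$ as $1+\epsilon$ and $1-\epsilon$. Since $0\le N\le1/2$,
$$1\ge\frac{1-\epsilon}{1+\epsilon}\ge e^{-1/4}>\frac79 ,$$
so $0\le\epsilon\le1/8$. As $r^2<q^2<1/2$ and $|\phi'|$ is non-increasing,
$$1-q=\phi(0)-\phi(r^2)\ge(1+\epsilon)(1+r)r^2,$$
$$r(1+r_1)=\phi(q^2)-\phi(1)\ge(1-\epsilon)(1+r)(1-q^2).$$

Put $\rho=1+1/r$ and $G(x)=(x-1)^3/x$. Then $G(\rho)=1/(r^2(1+r))$, and the two inequalities give
$$G(\rho)\ge\frac{1+\epsilon}{1-q},\qquad \rho_0:=\frac{8(1+r_0)}{7(1-q_0^2)}\ge\lambda\mu\rho ,$$
where
$$\lambda=\frac87(1-\epsilon)\ge1,\qquad \mu=\frac{1-q^2}{1-q_0^2}\ge1 .$$

For $x>1$ and $\tau\ge1$ we have $G(\tau x)\ge\tau^2G(x)$. Also $(1-q_0)\mu^2\ge1-q$, because $(1-q)(1+q)^2$ decreases for $q\ge1/3$. Consequently
$$(1-q_0)\,G(\rho_0)\ge\lambda(1+\epsilon)=\frac87(1-\epsilon^2)\ge\frac98 .$$

In case (a) this requires $G(\rho_0)\ge27/8$, but $\rho_0<3.19$ and $G(3.19)<3.3$. In case (b) it requires $G(\rho_0)\ge3$, but $\rho_0<3.1$ and $G(3.1)=9.261/3.1<3$. ∎

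**Corollary 4.3.** *Let $f=R^kQ_a$ have slope $1<s<2$. Then $f\in\mathcal E$ and*
$$N(t)\le\frac b{1-bt} \tag{4.6}$$
*with $b=0.55$. If $r\le0.65$, the same holds with $b=0.41$.*

*Proof.* The map $Q_a$ has $N=0$, which settles the case $k=0$.

We show by induction that each $R^jQ_a$ with slope below $\sqrt2$ belongs to $\mathcal E$ and has $N\le1/2$. Suppose $g$ has these two properties and $s(Rg)<\sqrt2$. By Lemma 4.1, $Rg\in\mathcal E$, so (4.2) applies to $Rg$. Lemma 4.2(a) gives $q(g)>2/3$. Lemma 4.1 then bounds the nonlinearity of $Rg$ by $1/2$.

Now apply Lemmas 4.1 and 4.2(b) to $R^{k-1}Q_a$. The stated values of $b$ follow from $0.5/0.92<0.55$ and $0.375/0.92<0.41$. ∎

### 4.2. A priori bound on expansion

We measure expansion in the metric $dx/\sqrt{w(x)}$ on the core, where
$$w(x)=(1-x)(x+r).$$
For $Q_2$ this is the metric of Ulam and von Neumann, in which the expansion is exactly $2$.

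**Lemma 4.4.** *Let $f=R^kQ_a$ have slope $1.41\le s<2$. Then on the core*
$$f'(x)^2\,w(x)\le M\,w(f(x)), \tag{4.7}$$
*where $M$ is given by the table. In particular, $M^{0.52}\le e^{-0.001}s^2$.*

| slope | $M$ | $0.52\log M$ | $2\log s$ |
|---|---|---|---|
| $1.6\le s<2$ | $5.52$ | $<0.889$ | $>0.940$ |
| $1.51\le s<1.6$ | $4.86$ | $<0.823$ | $>0.824$ |
| $1.41\le s<1.51$ | $3.74$ | $<0.686$ | $>0.687$ |

*Proof.* Let $t=x^2$. Convexity gives $1-f(x)\ge t|\phi'(t)|$. By (4.6), the function $|\phi'(u)|/(1-bu)$ is non-decreasing. Integrating $|\phi'|$ over $[t,1]$, we obtain
$$f(x)+r\ge\frac{(1-t)|\phi'(t)|}{D_b(t)},\qquad\text{where}\quad D_b(t)=\frac{1-bt}{1-b(1+t)/2}. \tag{4.8}$$
Since $f'(x)^2=4t\phi'(t)^2$, the product of these two estimates yields
$$f'(x)^2w(x)\le4\,\frac{x+r}{1+x}\,D_b(x^2)\,w(f(x)). \tag{4.9}$$

For $b\le0.55$ we have $D_b\le1/(1-b/2)<1.38$. The ratio $(x+r)/(1+x)$ increases with $x$. So the coefficient in (4.9) is at most $2.76(1+r)$. As $r<1$, this gives the first row.

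If $s<1.6$, then $z_3>0$, so $f(r)>0$. By (4.1), $(1+r)r^2<1$, and hence $r<0.76$. Since $2.76\cdot1.76<4.86$, this gives the second row.

Now let $s<1.51$. Then $z_3>0$, and
$$z_5=1-s(s-1)(s^2-1)>0.$$
So $x_3$ and $x_5$ are positive. We claim that $r<0.65$.

Suppose $r\ge0.65$. By (4.1), $0<x_3\le P(r):=1-(1+r)r^2$. The function $(1+r)P(r)^2$ decreases for $r\ge0.65$ as long as $P(r)>0$. Therefore
$$(1+r)x_3^2\le1.65\,P(0.65)^2<0.152 .$$
Taking $t=0$ in (4.8) gives $|\phi'|\le1.38(1+r)$. Hence
$$x_4\ge1-1.38\cdot0.152>0.79,\qquad x_5\le1-1.65\cdot0.79^2<0 .$$
This contradiction proves the claim.

By Corollary 4.3 we may now take $b=0.41$ in (4.9), and we may replace $r$ by $0.65$ in the coefficient. The coefficient at $x$ is at most the coefficient at $|x|$, so it suffices to consider $0\le x\le1$. There the required bound is
$$8(x+0.65)(1-0.41x^2)\le3.74\,(1+x)(1.59-0.41x^2).$$
The right side minus the left side equals
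$$0.7466-2.0534\,x+0.5986\,x^2+1.7466\,x^3 .$$
The tangent lines at $1/2$ give $x^2\ge x-\frac14$ and $x^3\ge\frac34x-\frac14$. So the difference is at least $0.16-0.15x$, which is positive. ∎

### 4.3. Proof of Theorem A

Let $f$ be as in the uniform statement. Iterating (4.7) and using $w\le1$, we get
$$Df^n(x)^2\,w(x)\le M^n$$
on the core.

The weight $w$ vanishes only at the endpoints $-r$ and $1$, and $f(-r)=f^2(1)=q$. By Lemma 2.1, $w(q)=(1-q)(q+r)$ is bounded below in terms of $L$ and $s_1$. So there is $\kappa=\kappa(L,s_1)>0$ such that, for each $x$ in the core, one of the points $x$, $f(x)$, $f^2(x)$ has weight at least $\kappa$. It follows that
$$\|Df^n\|\le L^2\kappa^{-1/2}M^{n/2}.$$
This holds on all of $[-1,1]$, because $f$ is even and the core contains $[0,1]$.

Since $M^{0.52}\le e^{-0.001}s^2$, condition (3.1) holds with $\beta=0.52$ for some $n$ depending only on $L$ and $s_1$. The same is true for $g$. Apply Lemmas 3.1 and 3.2, with the map of larger slope in the role of $f$. This proves the uniform form.

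To return to the parameter interval, choose points $\alpha_k$ with
$$\alpha_0=2,\qquad 2^{k-1}h(\alpha_k)=\log1.41\quad(k\ge1),$$
and put $I_k=[\alpha_{k+1},\alpha_k]$. These intervals tile $(a_F,2]$. For $k\ge1$ and $a\in I_k$, the slope of $R^kQ_a$ lies between $1.41$ and $1.41^2<2$. On $I_0$ the slope of $Q_a$ is at least $1.41$.

A compact interval $K\subset(a_F,2)$ meets only finitely many $I_k$, and the slope on $K\cap I_0$ stays away from $2$. On each $K\cap I_k$, the maps $R^kQ_a$ are bounded in $C^2$ and Lipschitz in $a$. The uniform form gives
$$|h(a)-h(a')|\le2^{-k}\,|s(R^kQ_a)-s(R^kQ_{a'})|\le C\,2^{-k}\,\|R^kQ_a-R^kQ_{a'}\|^{0.52}. \tag{4.10}$$
So $h$ is $0.52$-Hölder on each of these finitely many intervals, and hence on $K$. ∎

## 5. Application to the optimal exponents

### 5.1. The whole family

*Proof of Theorem B.* By Lemma 2.2, the constant in (4.10) can be taken the same on all $I_k$ with $k\ge1$. For $a,a'\in I_k$, the quantity $\delta^k|a-a'|$ is bounded. Since $\gamma<0.52$ and $\delta^\gamma=2$,
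$$|h(a)-h(a')|\le C\,2^{-k}\bigl(\delta^k|a-a'|\bigr)^{0.52}\le C'|a-a'|^\gamma . \tag{5.1}$$

The bound $C'|a-a'|^\gamma$ also holds on $I_0$. Where the slope is at most $1.9$, it follows from Theorem A. Where the slope $s$ is at least $1.9$, we have $\|Q_a'\|\le4<s^{1/\gamma}$, so Lemmas 3.1 and 3.2 apply with $\beta=\gamma$ and $n=3$.

Now let $a\in I_k$ and $a'<a$. If $a'\in I_k\cup I_{k+1}$, apply (5.1) at most twice. Otherwise $[a',a]$ contains $I_{k+1}$, on which $h$ increases by $2^{-k-1}\log1.41$. Applying (5.1) on that interval gives $2^{-k}\le C''|I_{k+1}|^\gamma$. Therefore
$$|h(a)-h(a')|\le h(a)\le2^{-k}\le C''|a-a'|^\gamma .$$

The exponent is sharp because $h(a_k)-h(a_F)=2^{-k}\log2\asymp(a_k-a_F)^\gamma$. ∎

### 5.2. Local exponents

Fix $a$ as in Theorem C, with $k$ as in §1. For $c$ near $a$, write $f_c=R^kQ_c$ and $s_c=s(f_c)$. Then $\sqrt2\le s_a<2$. Put
$$X=\lim_{n\to\infty}\frac1n\log\|Df_a^n\|\ \ge\ \log s_a .$$

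**Lemma 5.1.** *The number $X$ is the supremum of the Lyapunov exponents of the cycles of $f_a$ in $[-1,1]$. That is, $X=2^k\chi(a)$.*

*Proof.* No cycle has exponent greater than $X$. For the converse, take orbit segments of length $n$ along which $|Df_a^n|$ is maximal, and take a limit of their empirical measures. Since $\log|f_a'|$ is upper semicontinuous, some ergodic component $\mu$ of the limit has exponent $X>0$.

We use the one-dimensional unstable manifold theorem ([Le]; [PU, Ch. 11]). For $\mu$-almost every backward orbit $(y_{-n})$, the corresponding inverse branches are defined on a fixed interval around $y_0$, and their derivatives there have modulus $e^{-nX+o(n)}$.

By Poincaré recurrence, $y_{-n}$ accumulates at $y_0$. Also $y_0\in(-1,1)$, since the backward orbit lies in the core and avoids $0$. So for arbitrarily large $n$, the inverse branch maps a small interval around $y_0$ into itself. Its fixed point is a periodic point of $f_a$ with exponent $X+o(1)$. ∎

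Let $p$ be a repelling periodic point of $f_a$ in $[-1,1]$, of period $P$, and let $p(c)$ be its continuation. Its orbit lies in $(-1,1)\setminus\{0\}$.

**Lemma 5.2.** *Arbitrarily close to $a$ there are parameters $c$ for which $\pi_{f_c}$ is a homeomorphism and $f_c^j(0)=p(c)$ for some $j$.*

*Proof.* On any neighborhood of $a$, the slopes cover a nondegenerate subinterval of $(\sqrt2,2)$. If $s_a>\sqrt2$, this is the assumption on $h$. If $s_a=\sqrt2$, it suffices by monotonicity to see that only finitely many parameters have this slope. Indeed, $z_3=z_4\ne0$ for $T_{\sqrt2}$. So by the Conjugacy Lemma these parameters satisfy the nontrivial algebraic equation $f_c^3(0)=f_c^4(0)$.

Only countably many tent maps have a periodic turning point. We can therefore choose $c'$ close to $a$ such that $s_{c'}>\sqrt2$, the point $0$ is not periodic under $T_{s_{c'}}$, and $h$ is not locally constant at $c'$. Take a small interval $U$ around $c'$ on which $T_{s_c}^P(0)\ne0$.

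The map $f_{c'}$ is conjugate to a tent map of slope above $\sqrt2$, which is topologically exact on its core. So the iterated preimages of $p(c')$ are dense in the core of $f_{c'}$.

Suppose that the critical orbit lands on $p(c)$ for no $c\in U$. Then no solution of $f_c^m(x)=p(c)$ is a critical point of $f_c^m$ or one of the points $\pm1$. Thus each preimage of $p(c')$ continues over all of $U$, and it never meets the critical orbit. For every $n\ge1$, one such preimage lies strictly between $0$ and $f_{c'}^n(0)$. So the sign of $f_c^n(0)$ is constant on $U$. The kneading sequence determines the entropy [MT], so $h$ is constant on $U$, a contradiction.

Hence $f_c^j(0)=p(c)$ for some $c\in U$ and some $j$. Then $T_{s_c}^j(0)$ is fixed by $T_{s_c}^P$, while $0$ is not. So $0$ is not periodic under $T_{s_c}$, and the Conjugacy Lemma applies. ∎

*Proof of Theorem C.* By Lemma 5.1, $h(a)/\chi(a)=(\log s_a)/X$.

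If $0<\beta<(\log s_a)/X$, then (3.1) holds strictly for $f_a$ and some $n$ divisible by $3$. By continuity it holds for all nearby $f_c$, and their slopes exceed $1.41$. Lemmas 3.1 and 3.2 show that $h$ is $\beta$-Hölder near $a$.

For the opposite inequality we rescale at a preperiodic parameter, as in Tan Lei's similarity theorem [TL]. Exponents at such parameters are also studied in [DM]. Take $p$ as above and $c$ from Lemma 5.2. Let $\lambda$ be the multiplier of $p(c)$, and put $s=s_c$.

By the transversality theorem of Douady and Hubbard [DH, Ch. V], the function $c'\mapsto f_{c'}^j(0)-p(c')$ has a simple zero at $c$. Put $c_n=c+t\lambda^{-n}$, with $t\ne0$ small. The linearizing coordinate at $p(c')$ depends analytically on $c'$, so
$$f_{c_n}^{\,j+nP}(0)\longrightarrow y(t)\ne p(c).$$
Here $t\mapsto y(t)$ is a local diffeomorphism. Choose $t$ so that the orbit of $y=y(t)$ under $f_c$ misses $0$.

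The map $f_c$ is conjugate to $T_s$, which expands every interval not containing $0$. So for some $l$, the points $f_c^l(y)$ and $f_c^l(p(c))$ have opposite signs. Put $m_n=j+nP+l$. The number
$$T_s^{m_n}(0)=\pi_{f_c}\bigl(f_c^l(p(c))\bigr)=:\zeta$$
is nonzero and independent of $n$. For large $n$, the number $T_{s_{c_n}}^{m_n}(0)$ is zero or has the opposite sign.

On $[-1,1]$ we have $|T_\sigma z'-T_sz|\le s|z'-z|+|\sigma-s|$. Iterating this gives
$$|\zeta|\le|s_{c_n}-s|\,\frac{s^{m_n}}{s-1}.$$
Thus $|h(c_n)-h(c)|\ge {\rm const}\cdot s^{-nP}$, while $|c_n-c|=|t|\,|\lambda|^{-n}$. So $h$ is not $\beta$-Hölder at $c$ for any $\beta>P\log s/\log|\lambda|$.

Let $c$ tend to $a$, and then let the exponent of $p$ tend to $X$. We conclude that no exponent above $(\log s_a)/X$ is valid on a neighborhood of $a$. ∎

*Proof of the Corollary.* The formula for $\beta_*$ follows from Theorem C by compactness. The lower bound is Theorem A.

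For the upper bound, take the band-merging parameter $a_2=1.4303\ldots$, where $h=\frac14\log2$ and $k=1$. As noted in the proof of Lemma 5.2, $h$ is not locally constant there. The bands contain the cycle of period two, whose multiplier is $4(1-a_2)$. Hence $\chi(a_2)>\frac12\log1.72$, and
$$\beta_*\le\frac{h(a_2)}{\chi(a_2)}<\frac{\log2}{2\log1.72}<0.64 .\qquad∎$$

## References

[BM] K. Brucks, M. Misiurewicz. The trajectory of the turning point is dense for almost all tent maps. *Ergodic Theory Dynam. Systems* 16 (1996), 1173–1183.

[DH] A. Douady, J. H. Hubbard. On the dynamics of polynomial-like mappings. *Ann. Sci. École Norm. Sup.* 18 (1985), 287–343.

[DM] N. Dobbs, N. Mihalache. Diabolical entropy. *Comm. Math. Phys.* 365 (2019), 1091–1123. arXiv:1610.02563.

[E] H. Epstein. New proofs of the existence of the Feigenbaum functions. *Comm. Math. Phys.* 106 (1986), 395–426.

[EW] J.-P. Eckmann, P. Wittwer. A complete proof of the Feigenbaum conjectures. *J. Stat. Phys.* 46 (1987), 455–475.

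[G1] J. Guckenheimer. Sensitive dependence to initial conditions for one-dimensional maps. *Comm. Math. Phys.* 70 (1979), 133–160.

[G2] J. Guckenheimer. The growth of topological entropy for one-dimensional maps. In *Global Theory of Dynamical Systems*, Lecture Notes in Math. 819, Springer, 1980, 216–223.

[La] O. E. Lanford III. A computer-assisted proof of the Feigenbaum conjectures. *Bull. Amer. Math. Soc.* 6 (1982), 427–434.

[Le] F. Ledrappier. Some properties of absolutely continuous invariant measures on an interval. *Ergodic Theory Dynam. Systems* 1 (1981), 77–93.

[Ly] M. Lyubich. Feigenbaum–Coullet–Tresser universality and Milnor's hairiness conjecture. *Ann. of Math.* 149 (1999), 319–420.

[MS] W. de Melo, S. van Strien. *One-Dimensional Dynamics.* Springer, 1993.

[MT] J. Milnor, W. Thurston. On iterated maps of the interval. In *Dynamical Systems*, Lecture Notes in Math. 1342, Springer, 1988, 465–563.

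[P] W. Parry. Symbolic dynamics and transformations of the unit interval. *Trans. Amer. Math. Soc.* 122 (1966), 368–378.

[PU] F. Przytycki, M. Urbański. *Conformal Fractals: Ergodic Theory Methods.* Cambridge University Press, 2010.

[Ti] G. Tiozzo. The local Hölder exponent for the entropy of real unimodal maps. *Sci. China Math.* 61 (2018), 2299–2310.

[TL] Tan Lei. Similarity between the Mandelbrot set and Julia sets. *Comm. Math. Phys.* 134 (1990), 587–617.
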